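\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{conA}{Conjecture A}
\newtheorem*{queB}{Question B}

\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{note}[thm]{Note}

\numberwithin{equation}{section}

\begin{document}

\title[Characters of $S_n$ with the same restriction to $S_m$]{Large symmetric groups have many irreducible characters with the same restriction to $S_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Character degrees, symmetric groups, hook lengths, unipotent characters}

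\subjclass[2020]{Primary 20C30; Secondary 20C33, 05E10}

\begin{abstract}
We prove a conjecture of Craven: given $m$ and $k$, every sufficiently large symmetric group has $k$ irreducible characters with the same restriction to $S_m$. With the same construction, we show that a finite classical group of large rank $n$ has at least $n^{0.139}$ unipotent characters with the same generic degree. For general linear groups, this answers a question of Craven.
\end{abstract}

\maketitle

\section{Introduction}

The first column of the character table of a large finite group always contains many repetitions. More precisely, the order of a finite group is bounded by a function of the largest multiplicity of its irreducible character degrees. A. Moret\'o \cite{Moreto} reduced this statement to symmetric groups, and D. Craven \cite{Craven1} proved it for them.

Let $\chi^\lambda$ be the irreducible character of $S_n$ labelled by the partition $\lambda$. Its degree depends only on the multiset of hook lengths of $\lambda$. J. E. Herman and F. R. K. Chung \cite{HC} found infinite families of pairs of non-conjugate partitions with the same hook lengths, and \cite{Craven1} constructs arbitrarily large sets of partitions with the same hook lengths. By \cite{Craven2}, this construction gives at least $n^{1/7}$ characters of $S_n$ of the same degree when $n$ is large.

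Much less is known if we require the characters to agree in several columns at once. For instance, there are four irreducible characters of $S_{32}$ which agree both on the identity and on a transposition (see Section 3.1 of \cite{Craven3}). Computations of this kind led Craven to the following conjecture, which is Conjecture 3.6 of \cite{Craven3}.

\begin{conA}
Let $m$ and $k$ be positive integers. If $n$ is large enough, then $S_n$ has $k$ different irreducible characters with the same restriction to $S_m$.
\end{conA}

Equivalently, for any fixed finite set of cycle types, there should be $k$ irreducible characters which agree on all of them. This is Conjecture 3.5 of \cite{Craven3}. The case $m=1$ is the theorem of \cite{Craven1}, and \cite{Craven3} leaves open all cases with $m\geq 2$.

There is a related problem for the unipotent characters of $\GL_n(q)$. These are also labelled by the partitions of $n$, and the degree of each of them is a polynomial in $q$, called its generic degree. Proposition 3.7 of \cite{Craven3} shows that, for $n\geq 24$, two of them have the same generic degree. The following is Question 3.8 of \cite{Craven3}.

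\begin{queB}
Does the largest number of unipotent characters of $\GL_n(q)$ with the same generic degree tend to infinity with $n$? Is it ever larger than $2$?
\end{queB}

Our main result proves Conjecture A with a polynomial bound. We write $\log$ for the logarithm to base $2$.

\begin{thmA}
Let $m\geq 2$, $r\geq 1$ and $n\geq 6(11m^2\log m)^{2r}$ be integers. Then $S_n$ has $2^r$ different irreducible characters with the same restriction to $S_m$. They can be chosen so that their partitions have the same multiset of hook lengths and their restrictions to $A_n$ are irreducible and pairwise different.
\end{thmA}

Thus, for fixed $m$ and large $n$, we obtain at least $n^{c/\log m}$ characters, where $c>0$ is an absolute constant. Since we control the hook lengths, we can also answer Question B affirmatively, and we can do so for all classical types.

\begin{thmB}
Let $G$ be $\GL_n(q)$, $\GU_n(q)$ or a finite reductive group of type $B_n$, $C_n$, $D_n$ or ${}^2D_n$. If $r\geq 1$ is an integer and $n\geq 6\cdot 144^r$, then $G$ has $2^r$ different unipotent characters with the same generic degree. In particular, if $n$ is large enough, then at least $n^{0.139}$ unipotent characters of $G$ have the same generic degree.
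\end{thmB}

Theorem A also allows $m$ to grow with $n$. P. Jiradilok \cite{Jiradilok} proved that the irreducible characters of $S_n$ are determined by their restrictions to $S_m$ for some $m=O(n/\log n)$. We obtain a bound in the other direction. Let $\lambda'$ be the conjugate of $\lambda$, and let us call $w(\lambda)=\lambda_1+\lambda'_1$ the width of $\lambda$. For partitions of width at most $5\sqrt n$, our bound has the correct exponent.

\begin{thmC}
There exists a constant $C$ such that the following hold for all $2\leq m\leq n$.
\begin{itemize}
\item[(i)] If $m\leq n^{1/4}/(6\sqrt{\log n})$, then there are two different partitions of $n$, of width at most $5\sqrt n$, whose characters agree on $S_m$.
\item[(ii)] If $m\geq Cn^{1/4}$, then there are no two such partitions.
\end{itemize}
\end{thmC}

The proofs are organized as follows.

\begin{itemize}
\item \underline{First step:} Attach a Laurent polynomial $F_\lambda(t)$ to each partition, so that $F_\lambda(t)F_\lambda(t^{-1})$ determines the hook lengths.

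\item \underline{Second step:} Show that the degree of $\chi^\lambda$ and the class of $F_\lambda$ modulo $(t-1)^{m+2}$ determine the restriction of $\chi^\lambda$ to $S_m$.

\item \underline{Third step:} Find a partition $\mu\neq\mu'$ such that $F_\mu(t)$ and $F_\mu(t^{-1})$ are congruent modulo $(t-1)^{m+2}$.

\item \underline{Fourth step:} Multiply $r$ dilated copies of $F_\mu$, reversing each of them independently, and adjust the size with one more factor.
\end{itemize}

The closest earlier construction is that of the enveloping partitions in \cite{Craven1}, which also doubles the number of partitions at each of a sequence of growing scales. As pointed out in \cite{Craven3}, it gives no control on the power of $q$ in the generic degree. The congruence in the third step provides this control. Our tools are classical. The exponents of $F_\lambda$ are the interlacing coordinates of S. Kerov \cite{Kerov}. Reversing factors of a polynomial is the method used by J. Rosenblatt and P. Seymour \cite{RS} to describe sets with the same differences. Finally, the third step is the usual counting argument for the Prouhet--Tarry--Escott problem (see \cite{Wright}).

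\section{Partitions and Laurent polynomials}

In this section we define $F_\lambda$ and we study its products. The content of the box $(i,j)$ of a Young diagram is $j-i$. Given a partition $\lambda$ and an integer $k\geq 0$, we write
$$p_k(\lambda)=\sum_{(i,j)\in\lambda}(j-i)^k,\qquad C_\lambda(t)=\sum_{(i,j)\in\lambda}t^{j-i},$$
so that $p_0(\lambda)=|\lambda|$. We define
$$F_\lambda(t)=1+t^{-1}(t-1)^2C_\lambda(t)\in\Z[t,t^{-1}].$$
Clearly, $F_\lambda(1)=1$, $F_\lambda'(1)=0$ and $F_{\lambda'}(t)=F_\lambda(t^{-1})$. Since $C_\lambda(e^z)=\sum_k p_k(\lambda)z^k/k!$, we have that
\begin{equation}\label{moments}
F_\lambda\equiv F_\mu \bmod (t-1)^{m+2}\iff p_k(\lambda)=p_k(\mu)\text{ for all }0\leq k<m.
\end{equation}
For the same reason,
\begin{equation}\label{taylor}
F_\lambda(e^z)=1+|\lambda|z^2+p_1(\lambda)z^3+O(z^4).
\end{equation}
In particular, if $F_\lambda=F_\mu F_\nu$, then $|\lambda|=|\mu|+|\nu|$ and $p_1(\lambda)=p_1(\mu)+p_1(\nu)$.

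We recall that a $\beta$-set of $\lambda$ is a set $X=\{\lambda_i-i+s\mid 1\leq i\leq s\}$, where $s$ is at least the number of parts of $\lambda$. Every finite set of non-negative integers is a $\beta$-set of a unique partition. Summing a geometric progression along each row, we obtain
\begin{equation}\label{beta}
t^{|X|}F_\lambda(t)=1+(t-1)\sum_{x\in X}t^x.
\end{equation}
We write $X^*$ for the union of $X$ with the set of negative integers.

Let $F=\sum_i f_it^i\in\Z[t,t^{-1}]$. The exponents of $F$ are the integers $i$ with $f_i\neq0$, and the $j$-th partial sum of $F$ is $\sum_{i\leq j}f_i$. We say that $F$ is alternating if $F(1)=1$ and all its partial sums lie in $\{0,1\}$. This means that its non-zero coefficients are $1,-1,1,\ldots,-1,1$, in this order. The width of $F$ is the difference between its largest and its smallest exponent.

\begin{lem}\label{bijection}
The map $\lambda\mapsto F_\lambda$ is a bijection from the set of partitions onto the set of alternating Laurent polynomials $F$ with $F'(1)=0$. The exponents of $F_\lambda$ are the contents of the addable and the removable boxes of $\lambda$. In particular, $F_\lambda$ has width $w(\lambda)$.
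\begin{proof}
The $j$-th partial sum of the right hand side of \eqref{beta} is $0$ if $j\in X^*$, and it is $1$ otherwise. Thus, $F_\lambda$ is alternating and it determines $\lambda$.

Conversely, let $F$ be alternating with $F'(1)=0$, and choose $s\geq 0$ such that $t^sF$ is a polynomial. Let $X$ be the set of all $j\geq0$ such that the $j$-th partial sum of $t^sF$ is $0$. Then $X$ is finite and $t^sF=1+(t-1)\sum_{x\in X}t^x$. Differentiating at $t=1$, we get $s=|X|$. Hence $F=F_\lambda$, where $X$ is a $\beta$-set of $\lambda$.

Finally, let $X$ be a $\beta$-set of $\lambda$ containing $0$. Then $j$ is an exponent of $t^{|X|}F_\lambda$ if and only if exactly one of $j-1$ and $j$ lies in $X^*$. Replacing that element by the other one adds or removes a box of content $j-|X|$, and all addable and removable boxes arise in this way. The extreme contents are $\lambda_1$ and $-\lambda_1'$.
\end{proof}
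\end{lem}

A product of alternating polynomials need not be alternating. However, it is alternating if the two factors have different scales.

\begin{lem}\label{product}
Let $F$ and $H$ be alternating, and let $w$ be the width of $F$. If any two different exponents of $H$ differ by at least $w$, then $FH$ is alternating.
\begin{proof}
Let $a$ be the smallest exponent of $F$, let $\sigma(j)$ be its $j$-th partial sum and write $H=\sum_y h_yt^y$. The $j$-th partial sum of $FH$ is $\sum_y h_y\sigma(j-y)$. We have $\sigma(j-y)=1$ if $y\leq j-a-w$ and $\sigma(j-y)=0$ if $y>j-a$. At most one exponent $y$ of $H$ satisfies $j-a-w<y\leq j-a$, and for this exponent $\sigma(j-y)\in\{0,1\}$. Therefore, every partial sum of $FH$ is a partial sum of $H$. Since $F(1)H(1)=1$, the result follows.
\end{proof}
\end{lem}

Now, we turn to hook lengths. Given two $\beta$-sets $X$ and $Y$ and $j\in\Z$, we define
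$$h_{X,Y}(j)=|\{x\in X^*\mid x-j\notin Y^*\}|.$$
This number is finite, and it is $0$ for large $j$. If $X$ is a $\beta$-set of $\lambda$ and $j\geq1$, then $h_{X,X}(j)$ is the number of hooks of length $j$ in $\lambda$ (see Section 2.7 of \cite{JK}). The next lemma is a form of a well-known identity for hook lengths. We will need the case $X\neq Y$ for the symplectic and orthogonal groups.

\begin{lem}\label{hooks}
Let $X$ and $Y$ be $\beta$-sets of $\lambda$ and $\mu$, respectively. Then the function $h_{X,Y}$ is determined by $t^{|X|-|Y|}F_\lambda(t)F_\mu(t^{-1})$. In particular, $F_\lambda(t)F_\lambda(t^{-1})$ determines the multiset of hook lengths of $\lambda$.
\begin{proof}
Let $u$ and $v$ be the characteristic functions of $X^*$ and $\Z\setminus Y^*$, so that $h_{X,Y}(j)=\sum_y u(y+j)v(y)$. By \eqref{beta}, the coefficient of $t^x$ in $t^{|X|}F_\lambda$ is $u(x-1)-u(x)$, and the coefficient of $t^y$ in $t^{|Y|}F_\mu$ is $v(y)-v(y-1)$. Thus, the coefficient of $t^j$ in $t^{|X|-|Y|}F_\lambda(t)F_\mu(t^{-1})$ is
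$$\sum_y\big(u(y+j-1)-u(y+j)\big)\big(v(y)-v(y-1)\big),$$
which equals $h_{X,Y}(j-1)-2h_{X,Y}(j)+h_{X,Y}(j+1)$. Since $h_{X,Y}(j)=0$ for large $j$, these numbers determine $h_{X,Y}$.
\end{proof}
\end{lem}

\section{Restrictions to $S_m$}

In this section we relate $F_\lambda$ to the values of $\chi^\lambda$ on $S_m$. For $1\leq i\leq n$ and $k\geq 1$, we consider the elements
$$J_i=\sum_{a<i}(a,i),\qquad P_k=J_1^k+\cdots+J_n^k$$
of $\C S_n$. We use the following result.

\begin{thm}[Jucys \cite{Jucys}, Murphy \cite{Murphy}]\label{JM}
The element $P_k$ is central in $\C S_n$, and it acts as the scalar $p_k(\lambda)$ on the module affording $\chi^\lambda$.
\end{thm}

Let $K_g$ be the class sum of $g\in S_n$. The length of $g$ is the least number of transpositions whose product is $g$. The following lemma is standard, and its proof goes back to H. K. Farahat and G. Higman \cite{FH}. We include it because we need the precise range of indices.

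\begin{lem}\label{classsum}
If $g\in S_n$ has length $d$, then $K_g$ is a polynomial in $P_1,\ldots,P_d$.
\begin{proof}
We argue by induction on $d$ and, for fixed $d$, on the number $s$ of non-trivial cycles of $g$. The case $d=0$ is clear. Let $k_1+1,\ldots,k_s+1$ be the sizes of these cycles, so that $d=k_1+\cdots+k_s$.

Multiplying by a transposition either joins two cycles or splits one. It follows that a product of $d$ transpositions has length $d$ if and only if these transpositions are the $d$ edges of a forest. In that case, the orbits of the product are the components of the forest.

We expand $P_{k_1}\cdots P_{k_s}$ as a sum of products of $d$ transpositions. In each term, the transpositions coming from a given factor $P_{k_i}$ have a common point. Hence, if a term has length $d$, then its forest is a union of $s$ stars with $k_1,\ldots,k_s$ edges. If the stars have no vertices in common, then the term is conjugate to $g$. This case occurs, because $\sum_i(k_i+1)\leq n$. Otherwise, the term has fewer than $s$ non-trivial cycles.

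Since $P_{k_1}\cdots P_{k_s}$ is central, it is the sum of a positive multiple of $K_g$ and a linear combination of class sums to which the inductive hypothesis applies. The result follows.
\end{proof}
\end{lem}

\begin{thm}\label{criterion}
Let $\lambda$ and $\mu$ be partitions of $n$ and let $1\leq m\leq n$. Then $\chi^\lambda$ and $\chi^\mu$ agree on $S_m$ if and only if $\chi^\lambda(1)=\chi^\mu(1)$ and $F_\lambda\equiv F_\mu\bmod (t-1)^{m+2}$.
\begin{proof}
We may assume that $\chi^\lambda(1)=\chi^\mu(1)$. Then $\chi^\lambda(g)=\chi^\mu(g)$ if and only if $K_g$ acts as the same scalar on the two modules. By \eqref{moments} and Theorem \ref{JM}, the congruence holds if and only if each of $P_1,\ldots,P_{m-1}$ acts as the same scalar on the two modules.

Every $g\in S_m$ has length at most $m-1$, and hence $K_g$ is a polynomial in $P_1,\ldots,P_{m-1}$ by Lemma \ref{classsum}. Conversely, every permutation occurring in $J_i^k$ moves at most $k+1$ points. Thus, for $k\leq m-1$, the element $P_k$ is a linear combination of the $K_g$ with $g\in S_m$.
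\end{proof}
\end{thm}

\section{Construction of the partitions}

Let $m\geq 2$. We say that a partition $\mu$ is an $m$-seed if $\mu\neq\mu'$ and $p_k(\mu)=0$ for every odd $k<m$. Since $p_k(\mu')=(-1)^kp_k(\mu)$, it follows from \eqref{moments} that an $m$-seed satisfies
\begin{equation}\label{seed}
F_\mu(t)\equiv F_\mu(t^{-1})\bmod (t-1)^{m+2}.
\end{equation}
Note that $w(\mu)\geq 3$, since $\mu\neq\mu'$.

\subsection{Existence of seeds}

We begin with an example, which appears in Section 3.2 of \cite{Craven3}.

\begin{exmp}\label{small}
Let $\mu=(6,3,2,2,2)$. The sums of the contents of its rows are $15,0,-3,-5$ and $-7$. Hence, $\mu$ is a $2$-seed of width $11$. We have
$$F_\mu(t)=t^{-5}-t^{-3}+1-t+t^2-t^5+t^6.$$
\end{exmp}

\begin{lem}\label{seeds}
For every $m\geq2$, there is an $m$-seed $\mu$ with $w(\mu)+1\leq 11m^2\log m$.
\begin{proof}
Let $L=\lceil 5m^2\log m\rceil$. For $U\subseteq\{0,\ldots,L-1\}$ and $k\geq 1$, we write
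$$T_k(U)=\sum_{u\in U}(1^k+2^k+\cdots+u^k),$$
so that $0\leq T_k(U)<L^{k+2}$. The odd positive integers smaller than $m$ are $1,3,\ldots,2h-1$, where $h=\lfloor m/2\rfloor$. The number of possible values of $(|U|,T_1(U),T_3(U),\ldots,T_{2h-1}(U))$ is at most
$$(L+1)L^{h^2+2h}\leq 2L^{(h+1)^2}\leq 2L^{m^2}.$$
Since $8\log m\leq m^3$, we have $L\leq 6m^2\log m\leq \frac34m^5$, and hence
$$2L^{m^2}\leq 2(3/4)^4m^{5m^2}<2^L.$$
Therefore, there are two different subsets $U$ and $V$ such that $|U|=|V|$ and $T_k(U)=T_k(V)$ for every odd $k<m$.

Let $\mu$ be the partition whose diagonal hooks have the elements of $U$ as arm lengths and the elements of $V$ as leg lengths. Then $\mu\neq\mu'$, and $p_k(\mu)=T_k(U)-T_k(V)=0$ for every odd $k<m$. Finally,
$$w(\mu)+1\leq 2L+1\leq 10m^2\log m+3\leq 11m^2\log m,$$
as required.
\end{proof}
\end{lem}

\subsection{Products of seeds}

Now, we pass from one seed to $2^r$ partitions.

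\begin{lem}\label{family}
Let $\mu$ be an $m$-seed, let $N=w(\mu)+1$ and let $r\geq1$. For every $\eps=(\eps_0,\ldots,\eps_{r-1})\in\{1,-1\}^r$, there is a partition $\gamma_\eps$ such that
$$F_{\gamma_\eps}(t)=\prod_{i=0}^{r-1}F_\mu\big(t^{\eps_iN^i}\big).$$
Moreover, the following hold.
\begin{itemize}
\item[(i)] The $2^r$ partitions $\gamma_\eps$ are pairwise different.
\item[(ii)] $F_{\gamma_\eps}(t)F_{\gamma_\eps}(t^{-1})$ does not depend on $\eps$.
\item[(iii)] The class of $F_{\gamma_\eps}$ modulo $(t-1)^{m+2}$ does not depend on $\eps$.
\item[(iv)] $w(\gamma_\eps)=N^r-1$ and $p_1(\gamma_\eps)=0$. The size $|\gamma_\eps|$ does not depend on $\eps$ and it is at most $N^{2r}/4$.
\end{itemize}
\begin{proof}
All the factors are alternating, and their derivatives vanish at $1$. The product of the factors with index smaller than $i$ has width
$$(N-1)(1+N+\cdots+N^{i-1})=N^i-1,$$
while the exponents of the factor with index $i$ are multiples of $N^i$. By Lemma \ref{product} and induction, the whole product is alternating and has width $N^r-1$. Its derivative vanishes at $1$, and hence $\gamma_\eps$ exists by Lemma \ref{bijection}.

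Let $f_1$ and $f_{-1}$ be the polynomials with constant term $1$ obtained by multiplying $F_\mu$ and $F_{\mu'}$, respectively, by powers of $t$. They have degree $N-1$. If $f_1=f_{-1}$, then $F_{\mu'}=t^aF_\mu$ for some $a$. Differentiating at $1$, we get $a=0$ and $\mu=\mu'$, a contradiction. Thus, $f_1\neq f_{-1}$. Now, $\gamma_\eps$ determines the polynomial $\prod_i f_{\eps_i}(t^{N^i})$. By the uniqueness of expansions in base $N$, for $0\leq d<N$ the coefficient of $t^{dN^i}$ in this polynomial is the coefficient of $t^d$ in $f_{\eps_i}$. Hence, $\gamma_\eps$ determines $\eps$, and (i) follows.

Changing $\eps_i$ replaces $t$ by $t^{-1}$ in one factor. This proves (ii). It also proves (iii), by \eqref{seed} and the fact that $t-1$ divides $t^{N^i}-1$. Finally, \eqref{taylor} shows that $|\gamma_\eps|=|\mu|\sum_iN^{2i}$ and $p_1(\gamma_\eps)=p_1(\mu)\sum_i\eps_iN^{3i}=0$. Since a partition of width $w$ has size at most $w^2/4$, we obtain (iv).
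\end{proof}
\end{lem}

\subsection{Adjusting the size}

The previous lemma only produces partitions of certain sizes. We will reach every large $n$ by multiplying by one of the following factors.

\begin{lem}\label{padding}
Let $W\geq 4$ and $n_0\geq 5W^2+W$ be integers. Then there is a partition $\nu$ of $n_0$ such that any two different exponents of $F_\nu$ differ by at least $W$. Moreover, $p_1(\nu)>0$ and $w(\nu)\leq n_0/W+W$.
\begin{proof}
Choose $v\equiv n_0\bmod W$ with $W\leq v\leq 2W-1$, and let $u=(n_0-(W+1)v)/W$. Then $u$ is an integer and
$$3W\leq u\leq n_0/W-(W+1).$$
Let $\nu$ have $W$ parts equal to $u$ and $W+1$ parts equal to $v$. Then $|\nu|=n_0$ and $w(\nu)=u+2W+1\leq n_0/W+W$. By Lemma \ref{bijection}, the exponents of $F_\nu$ are
$$-2W-1,\quad v-2W-1,\quad v-W,\quad u-W,\quad u.$$
The consecutive differences are $v$, $W+1$, $u-v$ and $W$, which are at least $W$. Finally, adding the contents of the two rectangles which form $\nu$, we get
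\begin{align*}
p_1(\nu)&=\frac{Wu(u-W)}{2}-\frac{(W+1)v(3W+1-v)}{2}\\
&\geq 3W^3-\frac{(W+1)(3W+1)^2}{8},
\end{align*}
which is positive.
\end{proof}
\end{lem}

Putting the last two lemmas together, we obtain the main result of this section.

\begin{thm}\label{main}
Let $\mu$ be an $m$-seed, let $N=w(\mu)+1$, let $r\geq1$ and let $n\geq 6N^{2r}$. Then there are $2^r$ different partitions $\lambda_\eps$ of $n$ with the same multiset of hook lengths such that the polynomials $F_{\lambda_\eps}$ are all congruent modulo $(t-1)^{m+2}$. Moreover, $p_1(\lambda_\eps)>0$ and $w(\lambda_\eps)\leq 5\sqrt n$.
\begin{proof}
Let $W=\lfloor\sqrt{n/6}\rfloor$, so that $W\geq N^r\geq4$. Let $\gamma_\eps$ be the partitions of Lemma \ref{family}, and let $n_0=n-|\gamma_\eps|$. Then $n_0$ does not depend on $\eps$, and
$$n_0\geq 6W^2-W^2/4\geq 5W^2+W.$$
Let $\nu$ be the partition of $n_0$ given by Lemma \ref{padding}. Since $w(\gamma_\eps)<W$, Lemmas \ref{bijection} and \ref{product} show that there is a partition $\lambda_\eps$ with
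$$F_{\lambda_\eps}=F_{\gamma_\eps}F_\nu.$$
By \eqref{taylor}, we have $|\lambda_\eps|=n$ and $p_1(\lambda_\eps)=p_1(\nu)>0$. These partitions are different by Lemma \ref{family}(i). They have the same hook lengths by Lemmas \ref{family}(ii) and \ref{hooks}, and the congruences follow from Lemma \ref{family}(iii). Finally, $n<6(W+1)^2<10W^2$, and hence
$$w(\lambda_\eps)=w(\gamma_\eps)+w(\nu)\leq 12W\leq 5\sqrt n,$$
as required.
\end{proof}
\end{thm}

\begin{note}[Partitions in the same block]
Let $e\geq 1$ and assume that $n\geq 6e^2N^{2r}$. Then the same proof works with $F_{\gamma_\eps}(t^e)$ in place of $F_{\gamma_\eps}(t)$. Now, $F_{\lambda_\eps}(\zeta)=F_\nu(\zeta)$ whenever $\zeta^e=1$. Since we also have $C_{\lambda_\eps}(1)=n$, the values of $C_{\lambda_\eps}$ at the $e$-th roots of unity do not depend on $\eps$. Thus, the partitions $\lambda_\eps$ have the same multiset of contents modulo $e$. By Theorem 2.7.41 of \cite{JK}, they have the same $d$-core for every divisor $d$ of $e$. In particular, the characters $\chi^{\lambda_\eps}$ lie in the same $p$-block for every prime $p$ dividing $e$.
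\end{note}

\section{Proof of Theorems A and C}

We are ready to prove our results on symmetric groups.

\begin{proof}[Proof of Theorem A]
Let $\mu$ be the seed given by Lemma \ref{seeds}. Then $n\geq 6(w(\mu)+1)^{2r}$, and we can take the $2^r$ partitions $\lambda_\eps$ of Theorem \ref{main}. By the hook length formula, the characters $\chi^{\lambda_\eps}$ have the same degree. By Theorem \ref{criterion}, they have the same restriction to $S_m$.

Since $p_1(\lambda_\eps)>0$ and conjugation changes the sign of $p_1$, none of these partitions is conjugate to itself or to any of the others. Hence, the restrictions of their characters to $A_n$ are irreducible and pairwise different (see Theorem 2.5.7 of \cite{JK}).
\end{proof}

For Theorem C, we need the following result.

\begin{thm}[Borwein, Erd\'elyi and K\'os \cite{BEK}]\label{BEK}
There is a constant $c_0$ with the following property. If a non-zero polynomial of degree at most $d$ has all its coefficients in $\{-1,0,1\}$, then the multiplicity of $1$ as a root is at most $c_0\sqrt d$.
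\end{thm}

\begin{proof}[Proof of Theorem C]
Assume first that $m\leq n^{1/4}/(6\sqrt{\log n})$. Then
$$6(11m^2\log m)^2\leq 726\,m^4(\log n)^2\leq n.$$
Thus, (i) follows from the proof of Theorem A with $r=1$, because the partitions in Theorem \ref{main} have width at most $5\sqrt n$.

Assume now that $\lambda\neq\mu$ are partitions of $n$ of width at most $5\sqrt n$ whose characters agree on $S_m$. Let $X$ and $Y$ be their $\beta$-sets with $n$ elements. By \eqref{beta},
$$\frac{F_\lambda(t)-F_\mu(t)}{t-1}=\sum_{x\in X}t^{x-n}-\sum_{y\in Y}t^{y-n}.$$
This is a non-zero Laurent polynomial with coefficients in $\{-1,0,1\}$ and width at most $10\sqrt n$. By Theorem \ref{criterion}, it is divisible by $(t-1)^{m+1}$. Hence $m<c_0\sqrt{10}\,n^{1/4}$ by Theorem \ref{BEK}, and (ii) follows.
\end{proof}

\section{Proof of Theorem B}

Throughout this section, $\mu$ is the $2$-seed of Example \ref{small}, so that $N=12$, and we assume that $n\geq 6\cdot144^r$. The last assertion of Theorem B follows from the first one, since $1/\log 144>0.139$. We refer to Sections 4.3 and 4.4 of \cite{GM} for the labels and the degrees of unipotent characters.

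\subsection{Linear and unitary groups}

The unipotent character of $\GL_n(q)$ labelled by $\lambda$ has generic degree
$$q^{a(\lambda)}\frac{\prod_{i=1}^n(q^i-1)}{\prod_h(q^h-1)},\qquad a(\lambda)=\sum_i(i-1)\lambda_i,$$
where $h$ runs over the hook lengths of $\lambda$. The generic degree for $\GU_n(q)$ is obtained, up to sign, by replacing $q$ by $-q$.

The sum of the hook lengths of $\lambda$ is $n+a(\lambda)+a(\lambda')$, and $p_1(\lambda)=a(\lambda')-a(\lambda)$. Hence, the hook lengths and $p_1(\lambda)$ determine $a(\lambda)$. By \eqref{moments}, the $2^r$ partitions given by Theorem \ref{main} have the same value of $p_1$. Since they also have the same hook lengths, they label characters with the same generic degree.

\begin{exmp}
For $r=2$, we can use a smaller dilation and omit the factor $F_\nu$. By Lemma \ref{product}, the four products $F_\mu(t^{\pm1})F_\mu(t^{\pm11})$ are alternating. They are different, since the two lowest terms identify the first factor. By \eqref{taylor} and Lemma \ref{hooks}, they correspond to partitions of $15(1+11^2)=1830$ with $p_1=0$ and with the same hook lengths. Thus, $\GL_{1830}(q)$ has four unipotent characters with the same generic degree.
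\end{exmp}

\subsection{Symplectic and orthogonal groups}

In the remaining types, the unipotent characters are labelled by Lusztig's symbols. We only need the following facts. Let $\delta=1$ in types $B_n$ and $C_n$, let $\delta=0$ in type $D_n$ and let $\delta=2$ in type ${}^2D_n$. Let $\alpha$ and $\gamma$ be partitions with
$$|\alpha|>|\gamma|,\qquad |\alpha|+|\gamma|=n-\lfloor\delta^2/4\rfloor,$$
and let $X$ and $Y$ be their $\beta$-sets with $n+\delta$ and $n$ elements, respectively. Then the symbol $(X,Y)$ labels a unipotent character of $G$, and different pairs $(\alpha,\gamma)$ give different characters.

For $j\geq 1$, the numbers of hooks and of cohooks of length $j$ of this symbol are, respectively,
$$H(j)=h_{X,X}(j)+h_{Y,Y}(j),\qquad \overline H(j)=h_{X,Y}(j)+h_{Y,X}(j).$$
Let $z_1,\ldots,z_M$ be the elements of $X$ followed by those of $Y$, so that $M=2n+\delta$. We write $|G|_{q'}$ for the part prime to $q$ of the order polynomial of the semisimple group of the given type.

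\begin{thm}[Olsson \cite{Olsson}; see also Section 4.4 of \cite{GM}]\label{Olsson}
The generic degree of the unipotent character labelled by $(X,Y)$ is
$$\frac{q^{a}\,|G|_{q'}}{2^{b}\prod_{j\geq1}(q^j-1)^{H(j)}(q^j+1)^{\overline H(j)}},$$
where
$$a=\sum_{i<l}\min(z_i,z_l)-\sum_{1\leq i\leq M/2}\binom{M-2i}{2},\qquad b=\left\lfloor\frac{M-1}{2}\right\rfloor-|X\cap Y|.$$
\end{thm}

The idea is to reverse the same factors in both partitions. Let $W=\lfloor\sqrt{n/6}\rfloor\geq 12^r$, let $\gamma_\eps$ be the partitions of Lemma \ref{family} and let $n_0=n-\lfloor\delta^2/4\rfloor-2|\gamma_\eps|$. Then
$$n_0\geq 6W^2-1-W^2/2\geq 5W^2+W.$$
Let $\nu$ be the partition of $n_0$ given by Lemma \ref{padding}. As in the proof of Theorem \ref{main}, there is a partition $\alpha_\eps$ with $F_{\alpha_\eps}=F_{\gamma_\eps}F_\nu$, and $|\alpha_\eps|=|\gamma_\eps|+n_0$. Hence, the pairs $(\alpha_\eps,\gamma_\eps)$ give $2^r$ different unipotent characters of $G$. Let $(X,Y)$ be the symbol of $(\alpha_\eps,\gamma_\eps)$. We claim that $H$, $\overline H$, $a$ and $b$ do not depend on $\eps$.

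By Lemma \ref{family}(ii), $R(t)=F_{\gamma_\eps}(t)F_{\gamma_\eps}(t^{-1})$ does not depend on $\eps$. By Lemma \ref{hooks}, the functions $h_{X,X}$, $h_{Y,Y}$, $h_{X,Y}$ and $h_{Y,X}$ are determined by
$$R(t)F_\nu(t)F_\nu(t^{-1}),\quad R(t),\quad t^\delta R(t)F_\nu(t),\quad t^{-\delta}R(t)F_\nu(t^{-1}),$$
respectively. This proves the claim for $H$ and $\overline H$. Since $|X\cap Y|=|X|-h_{X,Y}(0)$, it also proves the claim for $b$.

It only remains to consider $a$. By Lemma \ref{family}(iii), the classes of $F_{\alpha_\eps}$ and $F_{\gamma_\eps}$ modulo $(t-1)^4$ do not depend on $\eps$. By \eqref{beta}, the same holds for the class of $\sum_it^{z_i}$ modulo $(t-1)^3$, and hence for $\sum_iz_i$ and $\sum_iz_i^2$.

Each entry $z$ of the symbol gives a hook or a cohook of length $z-y$ for every $y\notin X$ with $0\leq y<z$, and another one for every $y\notin Y$ with $0\leq y<z$. Since $\sum_{0\leq y<z}(z-y)=z(z+1)/2$, adding all these lengths gives
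$$\sum_{j\geq1}j\big(H(j)+\overline H(j)\big)=\sum_iz_i(z_i+1)-\sum_{i<l}|z_i-z_l|.$$
Thus, $\sum_{i<l}|z_i-z_l|$ does not depend on $\eps$. Finally,
$$2\sum_{i<l}\min(z_i,z_l)=(M-1)\sum_iz_i-\sum_{i<l}|z_i-z_l|,$$
and the claim follows.

By Theorem \ref{Olsson}, our $2^r$ characters have the same generic degree. This completes the proof of Theorem B.

\end{document}
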